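\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{A direct proof of convex duality for principal frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco has shown that, for $1<q\le 2$, the best constant in the Poincar\'e inequality between $W^{1,2}_0(\Omega)$ and $L^q(\Omega)$ is determined by a convex minimization problem with a constraint on the divergence. We give a short and self-contained proof of this result, including the form of the minimizers. We test the constraint with $|\varphi|^q$, maximize a function of one real variable and apply H\"older's inequality. The same computation covers both $q<2$ and $q=2$.
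\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Throughout the paper, $\Omega\subset\mathbb{R}^N$ is a nonempty open set of finite measure, which may be unbounded or disconnected. As usual, $W^{1,2}_0(\Omega)$ is the closure of $C^\infty_0(\Omega)$ in $W^{1,2}(\Omega)$. The {\it generalized principal frequencies} of $\Omega$ are the numbers
\[
\lambda_1(\Omega;q)=\inf_{\varphi\in W^{1,2}_0(\Omega)\setminus\{0\}}
\frac{\displaystyle\int_\Omega|\nabla\varphi|^2\,dx}{\displaystyle\left(\int_\Omega|\varphi|^q\,dx\right)^{\frac2q}},\qquad 1\le q\le 2.
\]
They range from the reciprocal of the {\it torsional rigidity} ($q=1$) to the {\it first Dirichlet eigenvalue} of the Laplacian ($q=2$), which we also write $\lambda_1(\Omega)$.

Any trial function bounds $\lambda_1(\Omega;q)$ from above. Bounds from below can be obtained from vector fields, an idea with a long history:
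\begin{itemize}
\item Protter \cite{Pr} and Hersch \cite{He} used the estimate $\lambda_1(\Omega)\ge\inf_\Omega\big(\mathrm{div\,}\phi-|\phi|^2\big)$, which is optimal for a suitable field $\phi$;
\vskip.2cm
\item in the theory of Hardy inequalities, one integrates $\mathrm{div\,}\phi$ against a power $|\varphi|^p$ and then applies the inequalities of H\"older and Young. See Mitidieri \cite{Mi}, Barbatis, Filippas and Tertikas \cite[Section 4]{BFT} and, for distributional constraints, D'Ambrosio and Dipierro \cite[Lemma 2.10]{DD}. A recent use for the first eigenvalue of the $p$-Laplacian is in \cite[Section 4]{DP};
\vskip.2cm
\item Brasco \cite{Br} found a dual problem, whose unknowns are a vector field and a scalar function, which gives the exact value of $\lambda_1(\Omega;q)$ for every $1<q\le2$.
\end{itemize}
The purpose of this note is to show that the elementary method of the second item proves the theorems of the third one, with the sharp constant.

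\subsection{Towards a direct proof}
Consider first $q=1$. If $\phi\in L^2(\Omega;\mathbb{R}^N)$ and $-\mathrm{div\,}\phi=1$, then for every non-negative $\varphi\in W^{1,2}_0(\Omega)$
\[
\int_\Omega\varphi\,dx=\int_\Omega\langle\phi,\nabla\varphi\rangle\,dx\le\|\phi\|_{L^2(\Omega)}\,\|\nabla\varphi\|_{L^2(\Omega)}.
\]
Equality holds when $\varphi$ solves $-\Delta\varphi=1$ and $\phi=\nabla\varphi$. Hence $1/\lambda_1(\Omega;1)$ is the least possible value of $\|\phi\|^2_{L^2(\Omega)}$. This argument works on the quotient itself and needs no auxiliary concave problem.

For $q>1$ we do the same with $|\varphi|^q$ in place of $\varphi$. The integrand now depends on the value $t=|\varphi|$ as well as on $\nabla\varphi$. We remove $t$ by maximizing over it. What remains is a weight times $|\nabla\varphi|^q$, and this weight is exactly the integrand of Brasco's dual problem.

\subsection{Main results}
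For $1<q\le2$ and $(s,\xi)\in\mathbb{R}\times\mathbb{R}^N$, put
\[
G_q(s,\xi)=\begin{cases}
|\xi|^q\,|s|^{1-q},&\text{if } s<0,\\
0,&\text{if } (s,\xi)=(0,0),\\
+\infty,&\text{in all other cases.}
\end{cases}
\]
We call $\mathcal{A}(\Omega)$ the set of pairs $(f,\phi)\in L^1_{\rm loc}(\Omega)\times L^2_{\rm loc}(\Omega;\mathbb{R}^N)$ satisfying $-\mathrm{div\,}\phi+f\ge1$ in the sense of distributions, that is,
\begin{equation}\label{constraint}
\int_\Omega\psi\,dx\le\int_\Omega\Big[f\,\psi+\langle\phi,\nabla\psi\rangle\Big]\,dx,\qquad\text{for all non-negative }\psi\in C^1_0(\Omega).
\end{equation}
The following two statements are \cite[Theorems 1.1 and 1.2]{Br}.

\begin{theorem}[Sub-homogeneous case]\label{thm:sub}
For $1<q<2$,
\begin{equation}\label{dualsub}
\frac{1}{\lambda_1(\Omega;q)}=(q-1)^{(q-1)\frac2q}\,\min_{(f,\phi)\in\mathcal{A}(\Omega)}\big\|G_q(f,\phi)\big\|^{\frac2q}_{L^{\frac{2}{2-q}}(\Omega)}.
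\end{equation}
The functional
\[
J(\varphi)=\frac2q\int_\Omega|\varphi|^q\,dx-\int_\Omega|\nabla\varphi|^2\,dx
\]
has exactly one positive maximizer $w$ in $W^{1,2}_0(\Omega)$, and the minimum in \eqref{dualsub} is attained at
\[
f_0=-(q-1)\,\frac{|\nabla w|^2}{w^q},\qquad\phi_0=\frac{\nabla w}{w^{q-1}}.
\]
\end{theorem}

\begin{theorem}[Homogeneous case]\label{thm:hom}
For $q=2$,
\begin{equation}\label{dualhom}
\frac1{\lambda_1(\Omega)}=\min_{(f,\phi)\in\mathcal{A}(\Omega)}\big\|G_2(f,\phi)\big\|_{L^\infty(\Omega)}.
\end{equation}
Whenever $U\in W^{1,2}_0(\Omega)$ is a positive first eigenfunction, the minimum is attained at
\[
f_0=-\frac1{\lambda_1(\Omega)}\,\frac{|\nabla U|^2}{U^2},\qquad\phi_0=\frac1{\lambda_1(\Omega)}\,\frac{\nabla U}{U}.
\]
\end{theorem}

\begin{remark}[Comparison with the original proof]
The only earlier proof known to us is the one in \cite{Br}. Most of it is devoted to the inequality ``$\le$'' in \eqref{dualsub} and \eqref{dualhom}, which is obtained by:
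\begin{itemize}
\item proving that $(t,x)\mapsto|x|^2\,t^{2/q-2}$ is convex, and computing its Legendre-Fenchel transform;
\item turning the maximization of $J$ into a concave problem for $\varphi^q$, which uses an $L^\infty$ bound for $w$ and two approximation arguments;
\item letting $q\to2$, which uses the continuity of $q\mapsto\lambda_1(\Omega;q)$ and an exhaustion of $\Omega$.
\end{itemize}
All three steps are replaced here by Lemma \ref{lm:young} and the single chain of inequalities \eqref{chain}. We also do not need to compute the maximum of $J$, or to quote a uniqueness theorem for sublinear equations. The optimal pairs are Brasco's, and we check them essentially as he does.
\end{remark}

\begin{remark}
A disconnected set may have no positive first eigenfunction: take two disjoint balls with different radii. Our proof gives \eqref{dualhom}, with the minimum attained, in this situation as well.
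\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:prelim} lists the textbook facts we use and constructs $w$. Section \ref{sec:lower} contains the main step: each admissible pair bounds $\lambda_1(\Omega;q)$ from below. In Section \ref{sec:pairs} we build admissible pairs from positive supersolutions. Both theorems follow in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Besides the usual rules for differentiating products, compositions, maxima and minima of Sobolev functions (see \cite[Chapter 7]{GT}), we rely on two classical facts.
\begin{itemize}
\item {\it Compactness.} On an open set of finite measure the Poincar\'e inequality holds, and $W^{1,2}_0$ embeds compactly in $L^q$ for $1\le q\le2$ (see \cite[Chapter 8]{LL}).
\vskip.2cm
\item {\it Strong minimum principle.} Let $D$ be open and connected. If $u\in W^{1,2}(D)$ is non-negative, not identically zero and satisfies $-\Delta u\ge0$ weakly, then $u>0$ and $1/u\in L^\infty_{\rm loc}(D)$ (a consequence of \cite[Theorem 8.18]{GT}).
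\end{itemize}
The next result is well known. Existence and positivity are obtained as in \cite[Proposition 2.1]{Br}, and uniqueness by the familiar device of comparing the maximum and the minimum of two solutions.

\begin{proposition}\label{prop:w}
Let $1<q<2$. Then $J$ has exactly one non-negative maximizer $w$ in $W^{1,2}_0(\Omega)$. It is positive, $1/w\in L^\infty_{\rm loc}(\Omega)$, and
\begin{equation}\label{EL}
-\Delta w=w^{q-1}\ \text{ weakly in }\Omega,\qquad\int_\Omega|\nabla w|^2\,dx=\int_\Omega w^q\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Since $q<2$, the Poincar\'e inequality shows that $-J$ is coercive, and by compactness it is weakly lower semicontinuous. As $J(|\varphi|)=J(\varphi)$, a non-negative maximizer exists. Let $w$ be any of them. Its Euler-Lagrange equation, and the same equation tested with $w$, give \eqref{EL}.

If $w$ vanished on a connected component $D$ of $\Omega$, then for $\eta\in C^\infty_0(D)\setminus\{0\}$ and small $t>0$ we would have $J(w+t\,\eta)=J(w)+J(t\,\eta)>J(w)$, again because $q<2$. So the minimum principle applies on every component, giving $w>0$ and $1/w\in L^\infty_{\rm loc}(\Omega)$.

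By \eqref{EL} we have $\max J=(2/q-1)\int_\Omega w^q\,dx$, so all non-negative maximizers have the same $L^q$ norm. If $v$ and $w$ are two of them, the identity
\[
J(\max\{v,w\})+J(\min\{v,w\})=J(v)+J(w)
\]
shows that $\max\{v,w\}$ is a maximizer too. It lies above $v$ and $w$ and has the same $L^q$ norm, hence it coincides with both.
\end{proof}

\section{A lower bound}\label{sec:lower}

From now on $1<q\le2$. We write
\[
\mathcal{C}_q(f,\phi)=(q-1)^{q-1}\,\big\|G_q(f,\phi)\big\|_{L^{\frac2{2-q}}(\Omega)},
\]
where $2/(2-q)=\infty$ if $q=2$. In this notation, \eqref{dualsub} and \eqref{dualhom} both say that the minimum of $\mathcal{C}_q$ over $\mathcal{A}(\Omega)$ is $\lambda_1(\Omega;q)^{-q/2}$. We start from a form of Young's inequality.

\begin{lemma}\label{lm:young}
If $G_q(s,\xi)<+\infty$ and $t,m\ge0$, then
\begin{equation}\label{young}
s\,t^q+q\,m\,|\xi|\,t^{q-1}\le(q-1)^{q-1}\,G_q(s,\xi)\,m^q.
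\end{equation}
\end{lemma}

\begin{proof}
If $(s,\xi)=(0,0)$, both sides are zero. Otherwise $s<0$. For $t>0$ the left-hand side has derivative $q\,t^{q-2}\,\big(s\,t+(q-1)\,m\,|\xi|\big)$, so it is largest at $t_0=(q-1)\,m\,|\xi|/|s|$. Its value there is $m\,|\xi|\,t_0^{q-1}$, which is the right-hand side.
\end{proof}

\begin{proposition}\label{prop:lower}
Every $(f,\phi)\in\mathcal{A}(\Omega)$ satisfies $\lambda_1(\Omega;q)^{-q/2}\le\mathcal{C}_q(f,\phi)$.
\end{proposition}

\begin{proof}
We may assume that $\mathcal{C}_q(f,\phi)$ is finite, so that $G_q(f,\phi)<+\infty$ almost everywhere. Let $\varphi\in C^\infty_0(\Omega)$. Since $q>1$, the function $\psi=|\varphi|^q$ is in $C^1_0(\Omega)$ and $|\nabla\psi|=q\,|\varphi|^{q-1}\,|\nabla\varphi|$. We apply in turn \eqref{constraint}, then \eqref{young} with $t=|\varphi|$ and $m=|\nabla\varphi|$, then H\"older's inequality with exponents $2/(2-q)$ and $2/q$:
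\begin{equation}\label{chain}
\begin{split}
\int_\Omega|\varphi|^q\,dx&\le\int_\Omega\Big[f\,|\varphi|^q+q\,|\nabla\varphi|\,|\phi|\,|\varphi|^{q-1}\Big]\,dx\\
&\le(q-1)^{q-1}\int_\Omega G_q(f,\phi)\,|\nabla\varphi|^q\,dx
\le\mathcal{C}_q(f,\phi)\left(\int_\Omega|\nabla\varphi|^2\,dx\right)^{\frac q2}.
\end{split}
\end{equation}
By density, the inequality between the first and the last term extends to $W^{1,2}_0(\Omega)$. This is the claim.
\end{proof}

\begin{remark}
The convexity of the dual problem is not used, but it comes from the same computation. The proof of Lemma \ref{lm:young} shows that
\[
(q-1)^{q-1}\,G_q(s,\xi)=\sup_{t\ge0}\Big[s\,t^q+q\,|\xi|\,t^{q-1}\Big]
\]
when $G_q(s,\xi)$ is finite, and in the remaining cases the supremum is $+\infty$, as one sees by letting $t\to+\infty$. Thus $G_q$ is convex and lower semicontinuous, being a supremum of convex continuous functions.
\end{remark}

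\section{A family of admissible pairs}\label{sec:pairs}

The following substitution is classical for $q=2$ (see \cite{He}). For $q<2$ it is the one used in \cite{Br}.

\begin{lemma}\label{lm:pairs}
Let $\mu>0$ and let $u\in W^{1,2}_{\rm loc}(\Omega)$ be positive, with $1/u\in L^\infty_{\rm loc}(\Omega)$. Suppose that $-\Delta u\ge\mu\,u^{q-1}$ weakly, that is, when tested with non-negative $W^{1,2}$ functions compactly supported in $\Omega$. Then the pair
\[
f_u=-\frac{q-1}{\mu}\,\frac{|\nabla u|^2}{u^q},\qquad\phi_u=\frac1\mu\,\frac{\nabla u}{u^{q-1}}
\]
belongs to $\mathcal{A}(\Omega)$, and
\begin{equation}\label{cost}
(q-1)^{q-1}\,G_q(f_u,\phi_u)\le\frac1\mu\,|\nabla u|^{2-q}\qquad\text{a.\,e. in }\Omega,
\end{equation}
where $|\nabla u|^0$ stands for $1$.
\end{lemma}

\begin{proof}
Since $1/u$ is locally bounded, we have $f_u\in L^1_{\rm loc}$, $\phi_u\in L^2_{\rm loc}$ and $u^{1-q}\in W^{1,2}_{\rm loc}$. For a non-negative $\psi\in C^1_0(\Omega)$ we may therefore test with $\psi\,u^{1-q}$, which gives
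\[
\int_\Omega\psi\,dx\le\frac1\mu\int_\Omega\big\langle\nabla u,\nabla(\psi\,u^{1-q})\big\rangle\,dx=\int_\Omega\Big[f_u\,\psi+\langle\phi_u,\nabla\psi\rangle\Big]\,dx.
\]
This is \eqref{constraint}. Where $\nabla u\ne0$, the powers of $u$ in $|\phi_u|^q\,|f_u|^{1-q}$ cancel and \eqref{cost} is an equality. Where $\nabla u=0$, its left-hand side is $0$.
\end{proof}

\begin{remark}
For these particular pairs, the pointwise estimate behind \eqref{chain} gives
\[
\left\langle\nabla u,\nabla\left(\frac{|\varphi|^q}{u^{q-1}}\right)\right\rangle\le|\nabla u|^{2-q}\,|\nabla\varphi|^q.
\]
This is the generalized Picone inequality of Brasco and Franzina \cite[Proposition 2.9]{BF}, who also prove it by working with the exponent $q$ first. They show that it is equivalent to the hidden convexity on which \cite{Br} is based. Proposition \ref{prop:lower} can be seen as the same estimate for pairs which do not come from a function $u$.
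\end{remark}

\section{Proof of the main results}\label{sec:proofs}

In view of Proposition \ref{prop:lower}, any admissible pair with $\mathcal{C}_q(f,\phi)\le\lambda_1(\Omega;q)^{-q/2}$ is a minimizer and proves the duality formula.

\subsection{Proof of Theorem \ref{thm:sub}}
Proposition \ref{prop:w} gives the existence and uniqueness of $w$, and allows us to use Lemma \ref{lm:pairs} with $u=w$ and $\mu=1$. Hence $(f_0,\phi_0)\in\mathcal{A}(\Omega)$. By \eqref{cost}, \eqref{EL} and the definition of $\lambda_1(\Omega;q)$,
\[
\mathcal{C}_q(f_0,\phi_0)\le\left(\int_\Omega|\nabla w|^2\,dx\right)^{1-\frac q2}
=\frac{\displaystyle\int_\Omega w^q\,dx}{\displaystyle\left(\int_\Omega|\nabla w|^2\,dx\right)^{\frac q2}}\le\lambda_1(\Omega;q)^{-\frac q2}.
\]
So $(f_0,\phi_0)$ is a minimizer and \eqref{dualsub} holds.\qed

\subsection{Proof of Theorem \ref{thm:hom}}
If $U$ is a positive first eigenfunction, then $1/U\in L^\infty_{\rm loc}(\Omega)$ by the minimum principle. Lemma \ref{lm:pairs} with $u=U$ and $\mu=\lambda_1(\Omega)$ shows that $(f_0,\phi_0)\in\mathcal{A}(\Omega)$ and $\mathcal{C}_2(f_0,\phi_0)\le1/\lambda_1(\Omega)$, as required.

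To obtain \eqref{dualhom} without assuming that $U$ exists, take on each connected component $D$ of $\Omega$ a non-negative minimizer $U_D$ for $\lambda_1(D)$. It exists by compactness and satisfies
\[
-\Delta U_D=\lambda_1(D)\,U_D\ge\lambda_1(\Omega)\,U_D\qquad\text{in }D,
\]
because $W^{1,2}_0(D)\subset W^{1,2}_0(\Omega)$. By the minimum principle, $U_D>0$ and $1/U_D\in L^\infty_{\rm loc}(D)$. Define $u=U_D$ on each $D$. A compact subset of $\Omega$ meets only finitely many components, so $u$ fulfils the hypotheses of Lemma \ref{lm:pairs} with $\mu=\lambda_1(\Omega)$. Then $(f_u,\phi_u)\in\mathcal{A}(\Omega)$ and $\mathcal{C}_2(f_u,\phi_u)\le1/\lambda_1(\Omega)$.\qed

\end{document}
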